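\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\ee}{\mathrm e}
\newcommand{\uv}{\underline v}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title[Thin Robin waveguides in the full range of scales]{Thin Robin waveguides collapsing onto a graph: the full range of scales}
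\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Robin or Dirichlet Laplacian on a planar strip of width of order $\ve^a$ whose bend is concentrated on a length $\ve$. We determine the limit operator on the graph for every transverse mode and every $a\geqslant1$; for Robin conditions it was known for $a>3$. Without a zero energy resonance the edges decouple for all $a>1$. The scale invariant coupling produced by a resonance persists for $a>3/2$, and this exponent is optimal: for generic resonant curves a $\delta$-type term appears at $a=3/2$, and the edges decouple for $1<a<3/2$. For $a=1$ the reduced resolvents converge in norm for all but finitely many widths, and we show that exceptional widths do occur.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle confined to a network of thin wires is commonly described by a Laplacian on a metric graph. Such an operator is determined only after gluing conditions have been assigned in the vertices, and the natural way to select them is to let the width of the wires go to zero. For Neumann walls and the lowest transverse mode this leads to Kirchhoff conditions, see \cite{Po}. For other walls, or for excited modes, a divergent transverse energy must be subtracted, and the limit becomes sensitive to the shape of the junction.

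The simplest model of this effect is a strip of half-width $\de$ around a curve of curvature $\ve^{-1}\ga(s/\ve)$, $\ga\in C_0^\infty(\RE)$, with Robin constant $\al/\de$. It collapses onto two half-lines joined in a vertex, which we identify with $\RE$. The relevant gluing conditions are the decoupling ones,
\begin{equation}\label{dec}
v(0^-)=v(0^+)=0\,,
\end{equation}
and, for real $c_-,c_+,\hat b$ with $c_-^2+c_+^2=1$,
\begin{equation}\label{coup}
\begin{gathered}
c_-v(0^+)=c_+v(0^-)\,,\\
c_+v'(0^+)-c_-v'(0^-)=\hat b\,\big(c_-v(0^-)+c_+v(0^+)\big)\,.
\end{gathered}
\end{equation}
For $\hat b=0$ the conditions \eqref{coup} are scale invariant.

Let $\de=d\ve^a$. Cacciapuoti and Finco \cite{CF} proved that for $a>3$ the resolvent, reduced to the $n$-th transverse mode, converges in norm. The limit is decided by an operator $h_n=-d^2/dt^2+\bt_n\ga^2$. If $h_n$ has no zero energy resonance one obtains \eqref{dec}. If it has one, with limits $c_\pm$ at $\pm\infty$, one obtains \eqref{coup} with $\hat b=0$. They left the case $a=1$ open, and suspected that norm convergence might fail there.

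In this paper we treat all $a\geqslant1$, all modes and all $\al\in\RE\cup\{\infty\}$, where $\al=\infty$ stands for Dirichlet conditions.
\begin{enumerate}
\item Without a resonance the limit is \eqref{dec} whenever $\de/\ve\to0$.
\item With a resonance the waveguide is approximated by \eqref{coup} with $\hat b=b_1\de^2/\ve^3$, where $b_1$ is an explicit integral; if $b_1=0$ a higher order term takes its place. Hence the theorem of \cite{CF} holds for $a>3/2$. We show that $b_1\neq0$ for generic resonant curves, except on the Neumann ground mode. For these curves its conclusion is false for every $a\in(1,3/2]$.
\item For $a=1$ the convergence is always strong, and it is in norm for all but finitely many $d$. We construct waveguides for which it is not in norm.
\end{enumerate}

Let us compare this with earlier work. In the Dirichlet case the two limits were obtained in \cite{ACF} for $a>5/2$. The range was extended in \cite{Ca} to $a>3/2$ in the absence of a resonance, while the resonant case remained at $a>5/2$. These, and $a>3$ for Robin conditions, are the best ranges known to us. In \cite{CE}, and then in \cite{CF}, a term $\hat b\neq0$ was produced by detuning a resonant curvature by an amount of order $\ve$. The same mechanism is behind item 2, where the detuning is caused by the width itself.

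For $a=1$ the junction is self-similar, and the form of the limit conditions is not new. Grieser \cite{Gr} derived it for the eigenvalues of compact networks. Molchanov and Vainberg \cite{MV} derived it for the resolvent near the lowest threshold, applied to compactly supported data. Resolvent expansions at embedded thresholds, for a potential in a straight guide, are in \cite{RT}. What we add for $a=1$ is the operator norm estimate at every threshold, the finiteness of the exceptional set, and the example.

Our proof rests on a problem in the vertex region with an imaginary boundary condition on the threshold mode, and on the associated threshold scattering matrix. This device is used for a fixed junction by Bakharev and Nazarov \cite{BN}. The main new point is an estimate for this problem which is uniform as $\de/\ve\to0$, although the lower modes propagate with diverging frequency. We combine it with an adiabatic expansion of a familiar kind, cf.\ \cite{DEM,LT}.

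The paper is organized as follows. Section \ref{s:model} defines the model, section \ref{s:main} states the main theorem and section \ref{s:proof} proves it. In section \ref{s:def} we deform the curvature to show that $3/2$ is optimal, and that the coupling lost below this exponent can be restored. Section \ref{s:ex} contains the example for $a=1$, and is followed by some remarks. The coefficients $\bt_n$ and $b_1$ are computed in the appendix.

\section{The model}\label{s:model}

Let $\Gamma$ be a planar curve, parameterized by arc length, with signed curvature $\ga\in C_0^\infty(I)$, $I:=(-L,L)$. Fix $\al\in\RE\cup\{\infty\}$ and $d>0$ with $d\|\ga\|_\infty<1$. We treat
\[
\ve\in(0,1]\qquad\text{and}\qquad\ka:=\de/\ve\in(0,d]
\]
as independent parameters. On the strip of half-width $\de$ around $\ve\Gamma$ we take the Laplacian with Robin constant $\al/\de$. Let $s$ be the arc length and $\de u$ the normal coordinate, so that $(s,u)\in\Sigma:=\RE\times(-1,1)$. With $\eta:=\ka\ga(s/\ve)$ and $g:=1+\eta u$, the Laplacian is the operator in $L^2(\Sigma,g\,ds\,du)$ with quadratic form
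\[
\int_\Sigma\Big(\frac{|\partial_s\psi|^2}{g}+\frac{g\,|\partial_u\psi|^2}{\de^2}\Big)ds\,du
+\frac{\al}{\de^2}\sum_\pm\int_\RE\big(g|\psi|^2\big)(s,\pm1)\,ds
\]
on $\mathcal H^1:=H^1(\Sigma)$. For $\al=\infty$, here and below, functions in form domains vanish at $u=\pm1$ and the terms containing $\al$ are omitted. Multiplication by $g^{1/2}$ turns this operator into a self-adjoint operator $H$ in $L^2(\Sigma)$. For $\de=d\ve^a$ it is the operator $H^\ve$ of \cite{CF}, whose $u$ and $\al$ are our $ud$ and $\al/d$. We shall not need to assume that the strip does not overlap itself.

Let $\mathbf h_\al$ be $-d^2/du^2$ on $(-1,1)$ with $\pm w'(\pm1)+\al w(\pm1)=0$. We denote by $\mu_0<\mu_1<\dots$ its eigenvalues and by $\xi_m$ real normalized eigenfunctions; $\xi_m$ has parity $(-1)^m$. For a function $\psi$ on $\Sigma$ we put $\psi_m:=\int_{-1}^1\xi_m\psi\,du$. From now on a mode $n\geqslant0$ is fixed. Scalar products are antilinear in the first argument. For $|\eta|<1$ let
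\begin{gather*}
\langle v,w\rangle_\eta:=\int_{-1}^1g^{-1}\,\bar vw\,du\,,\\
\fa_\eta[v,w]:=\int_{-1}^1g\,(\bar v'w'-\mu_n\bar vw)\,du+\al\sum_\pm(g\bar vw)(\pm1)\,.
\end{gather*}
In the variable $t=s/\ve$, let $A_\ka$ be the operator in $L^2(\Sigma,g\,dt\,du)$ with form
\begin{equation}\label{q}
q_\ka[\varphi,\psi]:=\int_\RE\big(\langle\partial_t\varphi,\partial_t\psi\rangle_\eta+\ka^{-2}\fa_\eta[\varphi,\psi]\big)\,dt\,,\qquad\eta=\ka\ga(t)\,,
\end{equation}
on $\mathcal H^1$. The map
\begin{equation}\label{scale}
\Phi\longmapsto\psi(t,u)=g^{-1/2}\,\Phi(\ve t,u)
\end{equation}
is $\ve^{-1/2}$ times a unitary map, and it transforms $H-\mu_n/\de^2$ into $\ve^{-2}A_\ka$. For functions of $(t,u)$, the symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sigma,g\,dt\,du)$. A \emph{weak solution} of $A_\ka\psi=G$ is a function, locally in $\mathcal H^1$, such that $q_\ka[\varphi,\psi]=(\varphi,G)$ for all $\varphi\in\mathcal H^1$ with bounded support.

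\section{Main result}\label{s:main}

We start with the transverse problem $\fa_\eta[\,\cdot\,,e]=\nu\langle\,\cdot\,,e\rangle_\eta$, that is
\begin{equation}\label{SL}
-(ge')'-\mu_nge=\nu g^{-1}e
\end{equation}
with the boundary conditions of $\mathbf h_\al$. This is a regular Sturm--Liouville problem. Its eigenvalues $\nu_0(\eta)<\nu_1(\eta)<\dots$ are simple and analytic in $\eta$, with $\nu_m(0)=\mu_m-\mu_n$. We choose real eigenfunctions $e_m(\eta,u)$, analytic in $(\eta,u)$ and orthonormal for $\langle\cdot,\cdot\rangle_\eta$, with $e_m(0,\cdot)=\xi_m$. The problem is invariant under $(\eta,u)\to(-\eta,-u)$. Hence $e_m(-\eta,-u)=(-1)^me_m(\eta,u)$, and each $\nu_m$ is even. We write
\[
\nu_n(\eta)=\bt_n\eta^2+\tilde\bt_n\eta^4+O(\eta^6)\,,\qquad\chi:=\partial_\eta e_n(0,\cdot)\,.
\]
For $(\al,n)=(0,0)$ one has $\nu_0\equiv0$ and $\chi=0$. Otherwise, as shown in the appendix,
\begin{equation}\label{beta}
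\chi=-\frac{u\,\xi_n}2-\frac{\xi_n'}{2(\al^2+\mu_n)}\,,\qquad
\bt_n=-\frac14+\frac32\,\xi_n(1)^2-\frac{\mu_n}{2(\al^2+\mu_n)}\,.
\end{equation}
This is the coefficient $\bt_n$ of \cite{CF} for $d=1$.

A \emph{zero energy resonance} of $h_n:=-d^2/dt^2+\bt_n\ga^2$ is a bounded solution $f_r\not\equiv0$ of $h_nf_r=0$. It equals a constant $c_\pm$ for $\pm t\geqslant L$. We take it real, with $c:=(c_-,c_+)$ a unit vector, and we define
\begin{equation}\label{b1}
b_1:=\int_\RE\Big(\tilde\bt_n\,\ga^4f_r^2+\|\chi\|_{L^2}^2\,\ga'^2f_r^2+\varrho_n\,\ga\ga'f_rf_r'\Big)dt\,,
\end{equation}
where $\varrho_n:=2\int_{-1}^1u\,\xi_n(\chi-u\xi_n)\,du$. In the Dirichlet case $\nu_n=-\eta^2/4$, with eigenfunction $g^{-1/2}\xi_n$, and
\[
b_1=\Big(\frac13-\frac2{\pi^2(n+1)^2}\Big)\int_\RE\Big(\frac14\ga'^2f_r^2-3\ga\ga'f_rf_r'\Big)dt\,.
\]

The limit operators act as $-d^2/ds^2$ on functions $v\in H^2(\RE\setminus0)$. We put
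\[
\uv:=(v(0^-),v(0^+))\,,\qquad\uv':=(-v'(0^-),v'(0^+))\,.
\]
We denote by $h_D$ the operator with conditions \eqref{dec}, and by $h_{r,\hat b}$ the one with conditions \eqref{coup}. For a subspace $\VV\subset\CO^2$, $h_\VV$ is the operator with conditions $\uv\in\VV$, $\uv'\perp\VV$. Let $\VV_\ka$ be the space of all $(v_-,v_+)$ for which $A_\ka\psi=0$ has a weak solution such that $\psi-v_\pm\xi_n$ belongs to $H^1$ on the half-strip $\pm t>0$.

Let $\{\phi_m(\eta,\cdot)\}_m$ be any real orthonormal basis of $L^2((-1,1))$, continuous in $\eta$, with $\phi_m(0,\cdot)=\xi_m$. This covers the basis used in \cite{CF} as well as $\phi_m\equiv\xi_m$. For $z\in\CO\setminus\RE$ we set
\begin{gather*}
(J_mf)(s,u):=f(s)\,\phi_m(\ka\ga(s/\ve),u)\,,\\
R(z):=(H-\mu_n/\de^2-z)^{-1}\,,\qquad r_{m,n}(z):=J_m^*R(z)J_n\,.
\end{gather*}
The $r_{m,n}$ are the reduced resolvents. Let $P$ be the orthogonal projection onto $\ker(H-\mu_n/\de^2)$. It vanishes unless $\ka$ belongs to
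\[
Z:=\{\ka\in(0,d]:\ \ker A_\ka\neq\{0\}\}\,.
\]
Let $\mathcal F$ be the space of all $F\in L^2(\Sigma)$ such that $F_m(s)=0$ for $m<n$ and $|s|>\ve L$. For an operator $h$ on the graph we define
\[
\EE(h):=\sup_{F\in\mathcal F,\ \|F\|\leqslant1}\big\|R(z)(1-P)F-J_n(h-z)^{-1}J_n^*F\big\|\,.
\]
If $P=0$, then $\EE(h)$ bounds $\|r_{m,n}(z)-\de_{m,n}(h-z)^{-1}\|$ for all $m$. For $n=0$ we have $\mathcal F=L^2(\Sigma)$, so that $\EE(h)$ controls the whole resolvent.

\begin{theorem}\label{main}
Fix $\al$, $n$, $\ga$, $d$ and $z\in\CO\setminus\RE$. The set $Z$ is finite. There are $\ka_0>0$, with $Z\cap(0,\ka_0]=\emptyset$, and $C>0$ such that the following holds for all $\ve\in(0,1]$.
\begin{enumerate}
\item If $h_n$ has no zero energy resonance, then $\EE(h_D)\leqslant C\sqrt\ve$ for all $\ka\leqslant\ka_0$.
\item If $h_n$ has a zero energy resonance, there are real numbers $b_1,b_2,\dots$, with $b_1$ given by \eqref{b1}, with the following property. If $b_\ell$ is the first nonzero one, then for all $\ka\leqslant\ka_0$
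\[
\EE(h_{r,\hat b})\leqslant C(\sqrt\ve+\ka)\,,\qquad\hat b:=b_\ell\,\ka^{2\ell}/\ve\,.
\]
If they all vanish we put $\ell=\infty$, and then for every $N$
\[
\EE(h_{r,0})\leqslant C_N(\sqrt\ve+\ka+\ka^N/\sqrt\ve)\,.
\]
\item For every fixed $\ka\in(0,d]$ one has $\EE(h_{\VV_\ka})\leqslant C_\ka\sqrt\ve$. Unless $h_n$ has a resonance with $\ell=\infty$, one has $h_{\VV_\ka}=h_D$ for all but finitely many $\ka$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\de=d\ve^a$ with $a\geqslant1$, and let $\ve\to0$. In the resonant case put $a_*:=1+\frac1{2\ell}\in[1,\frac32]$. For $a>1$, $r_{m,n}(z)\to\de_{m,n}(h-z)^{-1}$ in norm, uniformly in $m$, where
\[
h=\begin{cases}
h_D&\text{if there is no resonance,}\\
h_{r,0}&\text{if there is a resonance and }a>a_*\,,\\
h_{r,\hat b}\,,\ \hat b=b_\ell d^{2\ell}\,,&\text{if there is a resonance and }a=a_*\,,\\
h_D&\text{if there is a resonance and }a<a_*\,.
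\end{cases}
\]
For $a=1$ the convergence holds strongly, with $h=h_{\VV_d}$. It holds in norm for all $m$ if and only if $PJ_n=0$, and in particular for all $d\notin Z$.
\end{corollary}

\section{Proof of theorem \ref{main}}\label{s:proof}

The proof has two steps. First we describe the vertex region by a $2\times2$ matrix $S(\ka)$, which does not involve $\ve$, and we express the resolvent through it up to $O(\sqrt\ve)$; this is done in lemmas \ref{l:green}--\ref{l:res}. Then, in lemma \ref{l:exp}, we expand $S(\ka)$ for small $\ka$. Since the two parameters are handled separately, no relation between them is needed. The letter $C$ denotes constants independent of $\ve$ and $\ka$.

For a function $y$ of $t$ we put $\tau y:=(y(-L),y(L))$ and $\tau'y:=(-y'(-L),y'(L))$. Let $X$ be the Hilbert space of functions $\psi$ on $\Sigma$ such that $\psi-\sum_{m\leqslant n}\psi_m\xi_m\in\mathcal H^1$, while $\psi_0,\dots,\psi_n$ belong to $H^1(I)$ and vanish outside $I$. These $n+1$ components may jump at $\pm L$. Their traces are taken from inside, and $q_\ka$ is defined on $X$ by \eqref{q} with derivatives taken for $t\neq\pm L$. On $X$ we define
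\[
T_\ka[\varphi,\psi]:=q_\ka[\varphi,\psi]-i\sum_{m\leqslant n}k_m\langle\tau\varphi_m,\tau\psi_m\rangle\,,
\]
where $k_m:=\ka^{-1}\sqrt{\mu_n-\mu_m}$ for $m<n$ and $k_n:=1$. We regard $T_\ka$ also as an operator from $X$ to its antidual. With
\[
|\psi|_*:=\|\psi\|+\sum_{m\leqslant n}|\tau\psi_m|\,,\qquad
\NN(\psi):=\Big(\sum_{m<n}k_m|\tau\psi_m|^2\Big)^{1/2}
\]
we have
\begin{equation}\label{imT}
-\Im T_\ka[\psi,\psi]=|\tau\psi_n|^2+\NN(\psi)^2\,.
\end{equation}

\begin{lemma}\label{l:green}
Let $\psi$ be a weak solution of $A_\ka\psi=G\in L^2$, with $\psi-\sum_{m\leqslant n}\psi_m\xi_m\in\mathcal H^1$. Let $\tilde\psi\in X$ be obtained by setting $\psi_0,\dots,\psi_n$ equal to zero outside $I$. Then for all $\varphi\in X$
\begin{equation}\label{green}
T_\ka[\varphi,\tilde\psi]=(\varphi,G)+\sum_{m\leqslant n}\langle\tau\varphi_m,\tau'\psi_m-ik_m\tau\psi_m\rangle\,.
\end{equation}
Moreover $T_\ka$ is Fredholm of index zero, and $\ker T_\ka=\ker T_\ka^*=\ker A_\ka$.
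\end{lemma}

\begin{proof}
Outside the support of $\ga$ the modes decouple, and
\begin{equation}\label{ode}
-\psi_m''+\ka^{-2}(\mu_m-\mu_n)\psi_m=G_m\,.
\end{equation}
If $\tau\varphi_m=0$ for all $m\leqslant n$, then $\varphi\in\mathcal H^1$, and \eqref{green} is the weak equation, extended by density. If $\varphi=y\xi_m$ with $m\leqslant n$ and $y$ supported near $\pm L$, then \eqref{green} follows from \eqref{ode} by integrating by parts. These two kinds of functions span $X$.

For $|t|>L$ elements of $X$ contain only modes with $\mu_m>\mu_n$. Hence $q_\ka$ becomes coercive on $X$ after adding a multiple of the squared $L^2$ norm on $I\times(-1,1)$. This addition is compact, so $T_\ka$ is Fredholm of index zero.

If $T_\ka\psi=0$, then \eqref{imT} shows that all the traces vanish, so $\psi\in\mathcal H^1$. For $\varphi\in\mathcal H^1$ we get $q_\ka[\varphi,\psi]=T_\ka[\tilde\varphi,\psi]=0$, that is $\psi\in\ker A_\ka$. Conversely let $\psi\in\ker A_\ka$. For $m\leqslant n$ and $G=0$, equation \eqref{ode} has no nonzero $L^2$ solution on a half-line. So $\psi_m$ vanishes near $\pm L$ and outside $I$, and \eqref{green} gives $T_\ka\psi=0$. For $T_\ka^*$ replace $i$ by $-i$.
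\end{proof}

We call $K\subset(0,d]$ \emph{admissible} if no point of $Z$ is an accumulation point of $K$.

\begin{lemma}\label{l:stab}
The set $Z$ is finite. If $K$ is admissible, there is $C$ such that for all $\ka\in K$ and all $\psi\in X$ which are $L^2$-orthogonal to $\ker A_\ka$
\begin{equation}\label{stab}
|\psi|_*\leqslant C\sup_{0\neq\varphi\in X}\frac{|T_\ka[\varphi,\psi]|}{|\varphi|_*}\,.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{stab} for small $\ka$ and all $\psi\in X$. With $\eta=\ka\ga(t)$ we decompose
\[
\psi=\sum_{m\leqslant n}y_m(t)\,e_m(\eta,u)+w\,,\qquad y_m:=\langle e_m,\psi\rangle_\eta\,.
\]
Each term belongs to $X$, and $\tau y_m=\tau\psi_m$. We use the norm
\[
\tn\psi^2:=\sum_{m<n}\big(\ka\|y_m'\|^2+\ka^{-1}\|y_m\|^2\big)+\|y_n\|_{H^1(I)}^2+\|\partial_tw\|^2+\ka^{-2}\|w\|^2\,.
\]
Since $\sup_I|y|^2\leqslant C(\|y\|^2+\|y\|\|y'\|)$, we have $|\psi|_*\leqslant C\tn\psi$. So it suffices to prove \eqref{stab} with $\tn\cdot$ in place of $|\cdot|_*$ on both sides. Denote by $\hat y_m,\hat w$ the components of $\varphi$ and put
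\begin{align*}
T^0[\varphi,\psi]&:=\sum_{m\leqslant n}\ft_m[\hat y_m,y_m]+q_\ka[\hat w,w]\,,\\
\ft_m[v,y]&:=\int_I(\bar v'y'-k_m^2\bar vy)\,dt-ik_m\langle\tau v,\tau y\rangle\qquad(m<n)\,,\\
\ft_n[v,y]&:=\int_I(\bar v'y'+\bt_n\ga^2\bar vy)\,dt-i\langle\tau v,\tau y\rangle\,.
\end{align*}
We check the desired inequality for each block of $T^0$.

For the last block, $\fa_\eta[w,w]\geqslant\nu_{n+1}(\eta)\langle w,w\rangle_\eta$ and $\nu_{n+1}(0)>0$. Hence $\tn w^2\leqslant Cq_\ka[w,w]$ for small $\ka$.

The form $\ft_n$ does not depend on $\ka$ and is Fredholm of index zero on $H^1(I)$. If $\ft_n[\cdot,y]=0$, the imaginary part of $\ft_n[y,y]$ gives $\tau y=0$. Then $h_ny=0$ and $\tau'y=0$, so $y=0$. Thus $\ft_n$ is invertible.

For $m<n$ let $\|y\|_m^2:=\|y'\|^2+k_m^2\|y\|^2$ and $M:=\sup_v|\ft_m[v,y]|/\|v\|_m$. If $\bar v(t)=\frac i{2k_m}\ee^{ik_m|t-t_0|}$ with $t_0\in I$, then $\ft_m[v,y]=y(t_0)$ and $\|v\|_m^2=L$. Hence $\sup|y|\leqslant\sqrt L\,M$, and
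\[
\|y\|_m^2=\Re\ft_m[y,y]+2k_m^2\|y\|^2\leqslant M\|y\|_m+4L^2k_m^2M^2\,.
\]
Therefore $\|y\|_m\leqslant(1+2Lk_m)M\leqslant CM/\ka$. This is the required inequality, because on this block $\tn\cdot$ is uniformly equivalent to $\sqrt\ka\,\|\cdot\|_m$.

It remains to compare $T_\ka$ with $T^0$. The boundary terms coincide, and
\[
\fa_\eta[\varphi,\psi]=\sum_{m\leqslant n}\nu_m(\eta)\,\overline{\hat y_m}\,y_m+\fa_\eta[\hat w,w]\,.
\]
Since the $\nu_m$ are even, $\ka^{-2}\nu_m=-k_m^2+O(1)$ for $m<n$, and $\ka^{-2}\nu_n=\bt_n\ga^2+O(\ka^2)$. These remainders contribute at most $C\ka\tn\varphi\,\tn\psi$. Next,
\[
\partial_t\psi=\sum_{m\leqslant n}y_m'e_m+\partial_tw+\ka\ga'\sum_{m\leqslant n}y_m\partial_\eta e_m\,,
\]
and differentiating $\langle e_m,w\rangle_\eta=0$ gives $|\langle e_m,\partial_tw\rangle_\eta|\leqslant C\ka\|w(t,\cdot)\|$. Put
\[
U_\psi(t):=\sum_{m\leqslant n}|y_m|+\|w(t,\cdot)\|\,,\qquad W_\psi(t):=\sum_{m\leqslant n}|y_m'|+\|\partial_tw(t,\cdot)\|\,.
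\]
Then $\langle\partial_t\varphi,\partial_t\psi\rangle_\eta$ differs from $\sum\overline{\hat y_m'}\,y_m'+\langle\partial_t\hat w,\partial_tw\rangle_\eta$ by at most $C\ka(W_\varphi U_\psi+U_\varphi W_\psi+U_\varphi U_\psi)$. In $L^2(\RE)$ we have $\|U_\psi\|\leqslant C\tn\psi$ and $\|W_\psi\|\leqslant C\ka^{-1/2}\tn\psi$. Altogether
\[
|T_\ka[\varphi,\psi]-T^0[\varphi,\psi]|\leqslant C\sqrt\ka\;\tn\varphi\,\tn\psi\,.
\]
This proves \eqref{stab} on some interval $(0,\ka_0]$, and shows that this interval does not meet $Z$.

The family $T_\ka$ is analytic and Fredholm in a connected complex neighborhood of $[\ka_0,d]$, and it is invertible at $\ka_0$. By the analytic Fredholm theorem it is invertible outside a discrete set, with meromorphic inverse. Hence $Z$ is finite. On compact subsets of $[\ka_0,d]\setminus Z$ the inverse is uniformly bounded. At each point of $Z$, $T_\ka$ is bounded from below on any closed complement of its kernel. Since $|\cdot|_*\leqslant C\|\cdot\|_X$, the lemma follows.
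\end{proof}

For $x\in\CO^2$ the functional $\varphi\mapsto\langle\tau\varphi_n,x\rangle$ vanishes on $\ker T_\ka^*$. So for every $\ka\in(0,d]$ there is a unique $\Psi^x\in X$, orthogonal to $\ker A_\ka$, such that
\begin{equation}\label{Psi}
T_\ka[\varphi,\Psi^x]=\langle\tau\varphi_n,x\rangle\qquad\text{for all }\varphi\in X\,.
\end{equation}
We define the matrix $S=S(\ka)$ by
\[
Sx:=x+2i\,\tau\Psi^x_n\,.
\]

\begin{lemma}\label{l:S}
The matrix $S$ is a contraction, with
\begin{equation}\label{flux}
|x|^2-|Sx|^2=4\,\NN(\Psi^x)^2\,,
\end{equation}
and $\ker(1+S)=\VV_\ka$.
\end{lemma}

\begin{proof}
We have $|Sx|^2=|x|^2+4|\tau\Psi_n^x|^2+4\Im\langle\tau\Psi_n^x,x\rangle$. So \eqref{flux} follows from \eqref{imT} and \eqref{Psi}.

If $Sx=-x$, then $\tau\Psi^x_n=ix$, and $\tau\Psi^x_m=0$ for $m<n$ by \eqref{flux}. Thus \eqref{Psi} reads $q_\ka[\cdot,\Psi^x]=0$. Extending $\Psi^x_n$ by constants outside $I$ we obtain a weak solution, which shows that $ix\in\VV_\ka$. Conversely let $\psi$ be a solution as in the definition of $\VV_\ka$, with limits $v=(v_-,v_+)$. By \eqref{ode}, near $\pm L$ and outside $I$ we have $\psi_n=v_\pm$ and $\psi_m=0$ for $m<n$. By \eqref{green}, $\tilde\psi-\Psi^{-iv}\in\ker A_\ka$. Hence $S(-iv)=iv$.
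\end{proof}

Until the end of this section $\Im z>0$; the other half-plane follows by complex conjugation. Let $k:=\sqrt z$, with $\Re k>0$ and $\Im k>0$. For $f\in L^2(\RE)$, the solutions $v\in H^2(\RE\setminus0)$ of $-v''-zv=f$ are given by $v=(h_D-z)^{-1}f+v(0^\pm)\ee^{ik|s|}$ for $\pm s>0$. They satisfy
\begin{equation}\label{half}
\uv'=p+ik\uv\,,\qquad p_\pm:=\int_0^\infty\ee^{iks}f(\pm s)\,ds\,.
\end{equation}
The resolvent of each limit operator $h$ is therefore described by a relation $\uv=Y_hp$. For $h=h_D$, $h_{r,\hat b}$, $h_\VV$ we find, respectively,
\begin{equation}\label{Yh}
Y_h=0\,,\qquad Y_h=(\hat b-ik)^{-1}\Pi_c\,,\qquad Y_h=ik^{-1}\Pi_\VV\,,
\end{equation}
where $\Pi_c$ and $\Pi_\VV$ are the orthogonal projections onto $\CO c$ and $\VV$. In all cases $\|Y_h\|\leqslant1/\Re k$.

We compare the waveguide with the gluing conditions
\begin{equation}\label{glue}
\ve\uv'+i\uv=S(\ve\uv'-i\uv)\,.
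\end{equation}
By \eqref{half} they are equivalent to $\uv=Yp$, where
\begin{equation}\label{Y}
Y:=i\ve B^{-1}(1-S)\,,\qquad B:=(1+S)+\ve k(1-S)\,.
\end{equation}
Indeed $B=(1+\ve k)+(1-\ve k)S$ and $S$ is a contraction, so $B$ is invertible and
\begin{equation}\label{B}
\|B^{-1}\|\leqslant\big(|1+\ve k|-|1-\ve k|\big)^{-1}\leqslant C/\ve\,,\qquad\|Y\|\leqslant C\,.
\end{equation}

\begin{lemma}\label{l:res}
Let $K$ be admissible, $\ka\in K$, and $F\in\mathcal F$ with $\|F\|\leqslant1$. Let $v$ solve $-v''-zv=f:=J_n^*F$ with the conditions \eqref{glue}. Then
\[
\|R(z)(1-P)F-J_nv-\Phi^{\rm out}\|\leqslant C\sqrt\ve\,,
\]
where $\Phi^{\rm out}$ is supported in $|s|\geqslant\ve L$, contains only modes $m<n$, and satisfies
\begin{equation}\label{leak}
\|\Phi^{\rm out}\|=\big(-\Im\langle\uv,\uv'\rangle/\Im z\big)^{1/2}+O(\sqrt\ve)\,.
\end{equation}
Consequently, for each of the operators $h$ in \eqref{Yh},
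\begin{equation}\label{red}
\EE(h)\leqslant C\big(\sqrt\ve+\|Y-Y_h\|^{1/2}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi:=R(z)(1-P)F$, so that $\|\Phi\|\leqslant1/\Im z$, and let $\psi$ be its image under \eqref{scale}. Then $A_\ka\psi=G$, where $G$ is the image of $\ve^2((1-P)F+z\Phi)$. Hence $\|G\|\leqslant C\ve^{3/2}$. Elements of $\ker A_\ka$ contain no modes $m\leqslant n$ outside $I$. Therefore $\tilde\psi$, like $\psi$, is orthogonal to $\ker A_\ka$, and $(PF)_m(s)=0$ for $m\leqslant n$, $|s|>\ve L$.

Let $m<n$. On each half-line $\pm s>\ve L$, $\Phi_m$ is a multiple of $\ee^{i\omega_m|s|}$, where $\ve\omega_m=(k_m^2+\ve^2z)^{1/2}=k_m+O(\ve^2)$. Thus
\begin{equation}\label{open}
|\tau\psi_m|^2=2\Im\omega_m\int_{|s|>\ve L}|\Phi_m|^2ds\leqslant C\,,
\end{equation}
and $\tau'\psi_m-ik_m\tau\psi_m=i(\ve\omega_m-k_m)\tau\psi_m=O(\ve^2)$. Put $x:=\tau'\psi_n-i\tau\psi_n$. By \eqref{green} and \eqref{Psi},
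\[
|T_\ka[\varphi,\tilde\psi-\Psi^x]|\leqslant C\ve^{3/2}|\varphi|_*\,.
\]
Using first \eqref{stab} and then \eqref{imT} we get
\begin{equation}\label{close}
|\tilde\psi-\Psi^x|_*+\NN(\tilde\psi-\Psi^x)\leqslant C\ve^{3/2}\,.
\end{equation}
In particular
\begin{equation}\label{almost}
\tau'\psi_n+i\tau\psi_n=S(\tau'\psi_n-i\tau\psi_n)+O(\ve^{3/2})\,.
\end{equation}

For $|s|>\ve L$ we have $-\Phi_n''-z\Phi_n=f$. We apply \eqref{half} on these half-lines. Moving the origin to $\pm\ve L$ changes $p$ by $O(\sqrt\ve)$, so
\[
\tau'\psi_n=\ve(p+ik\,\tau\psi_n)+O(\ve^{3/2})\,.
\]
Inserting this in \eqref{almost} gives $B\,\tau\psi_n=i\ve(1-S)p+O(\ve^{3/2})$. By \eqref{B},
\begin{equation}\label{data}
\tau\psi_n=\uv+O(\sqrt\ve)\,,\qquad\tau'\psi_n=\ve\uv'+O(\ve^{3/2})\,.
\end{equation}

Now $x$ is bounded, so $\|\tilde\psi\|\leqslant C$ by \eqref{stab} and \eqref{close}. The part of $\Phi$ which corresponds to $\tilde\psi$ therefore has norm $O(\sqrt\ve)$. The rest of $\Phi$ is the restriction to $|s|>\ve L$ of $\Phi_n\xi_n+\sum_{m<n}\Phi_m\xi_m$, and we call $\Phi^{\rm out}$ the restriction of the last sum. The function $v$ is bounded in $H^2(\RE\setminus0)$, so its $L^2$ norm on $|s|<\ve L$ is $O(\sqrt\ve)$. For $\pm s>\ve L$ the difference $\Phi_n-v$ is a multiple of $\ee^{ik|s|}$, with coefficient $O(\sqrt\ve)$ by \eqref{data}. This proves the first estimate.

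Since $2\Re\omega_m\Im\omega_m=\Im z$, \eqref{open} gives
\[
\ve\,\Im z\,\|\Phi^{\rm out}\|^2=\NN(\tilde\psi)^2+O(\ve^2)\,.
\]
Let $x^0:=\ve\uv'-i\uv$ and $\zeta:=x-x^0$. By \eqref{glue}, \eqref{almost} and \eqref{data} we have $\zeta=O(\sqrt\ve)$ and $(1+S)\zeta=O(\ve^{3/2})$. So \eqref{flux} yields
\[
4\NN(\Psi^\zeta)^2\leqslant2|\zeta|\,|(1+S)\zeta|\leqslant C\ve^2\,,\qquad
\NN(\Psi^{x^0})^2=-\ve\Im\langle\uv,\uv'\rangle\,.
\]
With \eqref{close} we get $\NN(\tilde\psi)=\NN(\Psi^{x^0})+O(\ve)$, and \eqref{leak} follows.

Finally, $\|v-(h-z)^{-1}f\|\leqslant C\|Y-Y_h\|$. Since $h$ is self-adjoint, $\Im\langle Y_hp,p+ikY_hp\rangle=0$, so $|\Im\langle\uv,\uv'\rangle|\leqslant C\|Y-Y_h\|$. As $Y-Y_h$ is bounded, this gives \eqref{red}.
\end{proof}

\begin{lemma}\label{l:exp}
As $\ka\to0$, $S(\ka)$ has an asymptotic expansion $\sum_{j\geqslant0}S_j\ka^{2j}$, and $1-S^*S=O(\ka^N)$ for every $N$. The kernel of $1+S_0$ is $\CO c$ if $h_n$ has a zero energy resonance, and it is $\{0\}$ otherwise.
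\end{lemma}

\begin{proof}
Let $\psi$ be smooth on $\bar I\times[-1,1]$, satisfy the boundary conditions of $\mathbf h_\al$, and equal $y(t)\xi_n$ near $t=\pm L$. Extended by zero it belongs to $X$, and
\begin{equation}\label{strong}
T_\ka[\varphi,\psi]=\int_{I\times(-1,1)}\bar\varphi\,\LL\psi\,dt\,du+\langle\tau\varphi_n,\tau'y-i\tau y\rangle\,,
\end{equation}
where
\[
\LL\psi:=-\partial_t(g^{-1}\partial_t\psi)-\ka^{-2}\big(\partial_u(g\,\partial_u\psi)+\mu_ng\psi\big)\,.
\]
The expansion of $\LL$ in powers of $\ka$ starts with $\ka^{-2}(-\partial_u^2-\mu_n)$. For $y=y(t)$ and $e_n=e_n(\ka\ga(t),u)$, equation \eqref{SL} gives
\begin{equation}\label{Lye}
\LL(ye_n)=-\partial_t\big(g^{-1}\partial_t(ye_n)\big)+\frac{\nu_n(\ka\ga)}{\ka^2g}\,ye_n
=(h_ny)\,\xi_n+\sum_{j\geqslant1}\ka^j\mathcal M_jy\,.
\end{equation}
Here the $\mathcal M_j$ are differential operators in $t$, whose smooth coefficients vanish for $t$ outside the support of $\ga$.

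We look for a formal solution of $\LL\psi=0$, $\tau'y-i\tau y=x$, of the form
\begin{equation}\label{ansatz}
\psi=ye_n+\sum_{j\geqslant1}\ka^{j+2}w^{(j)}\,,\qquad y=\sum_{j\geqslant0}\ka^jy^{(j)}(t)\,,
\end{equation}
with $w^{(j)}(t,\cdot)$ in the domain of $\mathbf h_\al$ and orthogonal to $\xi_n$. With $w^{(0)}:=0$, the equations of order $\ka^j$ are
\[
(h_ny^{(j)})\,\xi_n+(\mathbf h_\al-\mu_n)w^{(j)}=\rho^{(j)}\,,\qquad\tau'y^{(j)}-i\tau y^{(j)}=\de_{j,0}\,x\,.
\]
Here $\rho^{(0)}=0$, and $\rho^{(j)}$ is determined by the coefficients of index less than $j$. The component along $\xi_n$ determines $y^{(j)}$ uniquely, because $\ft_n$ is invertible. The orthogonal component determines $w^{(j)}$ uniquely. By induction all these functions are smooth, and $\rho^{(j)}$, $w^{(j)}$ vanish for $t$ outside the support of $\ga$. The substitution $(\ka,u)\to(-\ka,-u)$, followed by multiplication by $(-1)^n$, maps a formal solution to a formal solution. By uniqueness $y^{(j)}=0$ for odd $j$.

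Let $\psi^N$ be the sum \eqref{ansatz} restricted to $j\leqslant N$. Then $\LL\psi^N=O(\ka^{N+1})$ uniformly. By \eqref{strong} and \eqref{stab}, $|\psi^N-\Psi^x|_*=O(\ka^{N+1})$. This gives the expansion, with
\[
S_0x=x+2i\tau y^{(0)}\,,\qquad S_jx=2i\tau y^{(2j)}\quad(j\geqslant1)\,.
\]
It also gives $\tau\Psi^x_m=O(\ka^{N+1})$ for $m<n$, so the claim on $1-S^*S$ follows from \eqref{flux}. Finally $(1+S_0)x=2\tau'y^{(0)}$. For $x\neq0$ this vanishes exactly when $y^{(0)}$ is the restriction of a resonance, and $y^{(0)}=f_r$ corresponds to $x=-ic$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The set $Z$ is finite by lemma \ref{l:stab}. Single points and small intervals $(0,\ka_0]$ are admissible, so by \eqref{red} we only have to estimate $Y-Y_h$. We may assume $\ve$ small, since $\EE(h)\leqslant2/\Im z$.

1. By lemma \ref{l:exp}, $(1+S)^{-1}$ is bounded for small $\ka$. Hence $Y=O(\ve)$.

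2. By lemma \ref{l:exp}, $S_0$ is unitary and $-1$ is a simple eigenvalue of it. For small $\ka$, $S(\ka)$ has one eigenvalue $\sigma$ near $-1$, with spectral projection $\Pi_c+O(\ka^2)$, while the other eigenvalue stays away from $-1$. Put
\begin{equation}\label{b}
b(\ka):=-i\,\frac{1+\sigma}{1-\sigma}\,.
\end{equation}
A simple eigenvalue is an analytic function of the matrix, so $b$ has an asymptotic expansion $\sum_{j\geqslant1}b_j\ka^{2j}$. This defines the $b_j$; in the appendix we check that $b_1$ is given by \eqref{b1}. Since $\Im b=-(1-|\sigma|^2)/|1-\sigma|^2$, we have $\Im b\leqslant0$ and $\Im b=O(\ka^N)$ for all $N$. Thus the $b_j$ are real, and $|b/\ve-ik|\geqslant\Re k$. From \eqref{Y},
\begin{equation}\label{Yres}
Y=(b/\ve-ik)^{-1}\Pi_c+O(\ve+\ka^2)\,.
\end{equation}
If $\ell<\infty$, then $b/\ve=\hat b\,(1+O(\ka^2))$, and
\[
\Big|\frac1{b/\ve-ik}-\frac1{\hat b-ik}\Big|\leqslant\frac{C\ka^2|\hat b|}{\Re k\;|\hat b-ik|}\leqslant C\ka^2\,.
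\]
If $\ell=\infty$ we take $\hat b=0$, and the same difference is $O(\ka^{2N}/\ve)$.

3. An eigenspace of a contraction for an eigenvalue of modulus one is reducing. By lemma \ref{l:S}, $S=-1$ on $\VV_\ka$ and $1+S$ is invertible on $\VV_\ka^\perp$. Hence $Y=ik^{-1}\Pi_{\VV_\ka}+O(\ve)$. Outside $Z$, $\det(1+S(\ka))$ agrees with a function meromorphic near $(0,d]$. In case 1, and in case 2 with $\ell<\infty$, it has no zeros near $\ka=0$. So it has finitely many zeros in $(0,d]$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
For $a>1$ we have $\ka=d\ve^{a-1}\to0$. If $\ell<\infty$, then $\hat b=b_\ell d^{2\ell}\ve^{2\ell(a-a_*)}$. By \eqref{Yh}, $h_{r,\hat b}$ tends in the norm resolvent sense to $h_{r,0}$ as $\hat b\to0$, and to $h_D$ as $|\hat b|\to\infty$. If $\ell=\infty$, take $N(a-1)>1/2$.

For $a=1$, since $R(z)P=-z^{-1}P$,
\[
r_{m,n}(z)=\de_{m,n}(h_{\VV_d}-z)^{-1}-z^{-1}J_m^*PJ_n+O(\sqrt\ve)\,.
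\]
The $n$-th mode of the eigenfunctions vanishes for $|s|>\ve L$, so $\|PJ_nf\|\leqslant\|f\|_{L^2((-\ve L,\ve L))}\to0$. On the other hand $\|J_n^*PJ_n\|=\|PJ_n\|^2$ does not depend on $\ve$, by scaling.
\end{proof}

\section{Small deformations of the curvature}\label{s:def}

If $\bt_n>0$ and $\ga\not\equiv0$ there is no resonance. If $(\al,n)=(0,0)$, constants solve $A_\ka\psi=0$ for every $\ka$, so $\ell=\infty$ by theorem \ref{main}. In all the remaining cases the exponent $3/2$ cannot be lowered.

\begin{proposition}\label{p:sharp}
Let $\bt_n\leqslant0$ and $(\al,n)\neq(0,0)$. Every resonant curvature $\ga\not\equiv0$ is a limit in $C_0^\infty(I)$ of resonant curvatures with $b_1\neq0$. There are resonant curves without self-intersections for which $b_1\neq0$, that is $a_*=3/2$.
\end{proposition}

\begin{proof}
Let $E_0(\ga)<E_1(\ga)<\dots$ be the eigenvalues of $h_n$ on $I$ with Neumann conditions. A resonance exists if and only if $E_j(\ga)=0$ for some $j$. For an integer $N$ and $0\leqslant\theta\leqslant1/2$ consider
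\[
\ga_\theta:=\la\,(1+\theta\cos Nt)\,\ga\,.
\]
If $\bt_n=0$ every curvature is resonant, and we take $\la=1$. If $\bt_n<0$, then $E_j(\ga_\theta)$ is analytic in $(\la,\theta)$ and has negative $\la$-derivative for $\la>0$. By the min-max principle it is nonnegative for $\la=2/3$ and nonpositive for $\la=2$. So it vanishes at a unique $\la=\la(\theta)\in[2/3,2]$, which is analytic in $\theta$, with $\la(0)=1$. With this choice $b_1(\ga_\theta)$ is analytic in $\theta$.

Take $\theta=1/2$ and let $N\to\infty$. The potentials are uniformly bounded, so the normalized resonances are bounded in $C^2(\bar I)$. Along a subsequence $\la\to\la_\infty$, and the resonances converge in $C^1$ to a nonzero solution $f$ of $-f''+\frac98\la_\infty^2\bt_n\ga^2f=0$. The zeros of $f$ are isolated. The first and third terms in \eqref{b1} are $O(N)$, hence
\[
N^{-2}\,b_1(\ga_{1/2})\longrightarrow\tfrac18\,\la_\infty^2\,\|\chi\|_{L^2}^2\int\ga^2f^2\,dt\,.
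\]
The limit is positive, since $(\mathbf h_\al-\mu_n)\chi=\xi_n'\not\equiv0$, see the appendix. So for a suitable $N$ the function $\theta\mapsto b_1(\ga_\theta)$ is not identically zero, and it is nonzero for all small $\theta>0$. This proves the first claim.

For the second claim it now suffices to find a resonant $\ga\not\equiv0$ whose primitive is bounded by $1$. Indeed the primitive is the angle of the tangent, so $\Gamma$ and all nearby curves are then graphs of functions. Let $\vartheta:=\vartheta_0\sin Nt$, with $0\not\equiv\vartheta_0\in C_0^\infty(I)$ and $|\vartheta_0|\leqslant1$. If $\bt_n=0$ take $\ga=\vartheta'$. If $\bt_n<0$ and $N$ is large, $\int_I(|y'|^2+\bt_n\vartheta'^2|y|^2)\,dt$ is negative definite on affine functions. Then $E_1(\vartheta')<0<E_1(0)$, so $\la\vartheta'$ is resonant for some $\la\in(0,1)$.
\end{proof}

The coupling which is lost for $a<a_*$ can be recovered by a small correction of the curvature. This extends to all $a>1$ the construction of the conditions \eqref{coup} in \cite{CE,CF}.

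\begin{proposition}
Let $\bt_n<0$, let $\ga\not\equiv0$ be resonant, and let $\de=d\ve^a$ with $a>1$. For every $\hat b\in\RE$ there are $\la_\ve=O(\ve+\ka^2)$ such that, with $\ga$ replaced by $\sqrt{1+\la_\ve}\,\ga$ in $H$, one has $P=0$ for small $\ve$ and $\EE(h_{r,\hat b})\to0$.
\end{proposition}

\begin{proof}
For small $\ka$, the constants in section \ref{s:proof} depend on the curvature only through $L$, bounds on its derivatives, and the norm of $\ft_n^{-1}$. So they are uniform for $\sqrt{1+\la}\,\ga$ with $|\la|$ small, and the $S_j$ are smooth in $\la$. The quantity \eqref{b} then has a uniform expansion $\sum_{j\geqslant0}b_j(\la)\ka^{2j}$ with smooth real coefficients, and $b_0(0)=0$. By formula \eqref{var} of the appendix, with $h_n\dot y=-\bt_n\ga^2f_r$, we have $b_0'(0)=\bt_n\int\ga^2f_r^2\,dt\neq0$.

Take $N$ with $2N(a-1)>1$, and solve $\sum_{j<N}b_j(\la)\ka^{2j}=\ve\hat b$ for $\la=\la_\ve$ by the implicit function theorem. Then $\la_\ve=O(\ve+\ka^2)$, so \eqref{Yres} still holds, and $b/\ve\to\hat b$. We conclude by \eqref{red}.
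\end{proof}

\section{An eigenvalue at the threshold}\label{s:ex}

We now show that the exception in corollary \ref{cor} does occur.

\begin{proposition}
Let $n=0$. For every sufficiently negative $\al$ there are $\ga$ and $d$, defining a strip without overlaps, such that $PJ_0\neq0$ for $\de=d\ve$. For this waveguide $r_{0,0}(z)$ does not converge in norm.
\end{proposition}

\begin{proof}
As $\al\to-\infty$ the two lowest modes separate from the others. We find a stable zero mode of a two-channel model, and then transfer it to the waveguide. We take $L=2$, and all functions are real and even in $t$.

\emph{The two-channel model.} For $y=(y_0,y_1)$ and $\hat y$ in $H^1(I)\oplus H^1(\RE)$ let
\[
q^V[\hat y,y]:=\int_I\hat y_0'y_0'\,dt+\int_\RE(\hat y_1'y_1'+\hat y_1y_1)\,dt+\int_IV(\hat y_0y_1+\hat y_1y_0)\,dt\,.
\]
We first take for $V$ a combination of Dirac masses,
\[
V=\theta\,\boldsymbol\de_0-\frac\theta{2r}\,(\boldsymbol\de_{-1}+\boldsymbol\de_1)\,,
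\]
with $(r,\theta)$ in a small closed disc $\mathcal B$ centered at $(1/\ee,-2)$. We look for $y$ and $D\in\RE$ such that
\begin{equation}\label{grushin}
y_1(0)=1\,,\qquad q^V[\hat y,y]=D\,\hat y_1(0)\quad\text{for all }\hat y\,.
\end{equation}
The equations are $y_0''=Vy_1$, $y_0'(\pm L)=0$ and $-y_1''+y_1+Vy_0=D\boldsymbol\de_0$. Integrating the first gives $y_1(1)=r\,y_1(0)$, which determines $y_1$. The jump of $y_1'$ at $t=1$ then determines $y_0(1)$, and hence $y_0$. We find
\[
y_0(L)=y_0(1)=-\frac{2r(1-\ee r)}{\theta\sinh1}\,,\qquad
D=\frac{2(\cosh1-r)}{\sinh1}+\theta\,y_0(1)-\frac{\theta^2}2\,.
\]
With $y_1(0)=0$ the same steps give $y=0$. So $q^V$, which is Fredholm of index zero, is invertible on the subspace $y_1(0)=0$, uniformly on $\mathcal B$.

For $r=1/\ee$ we have $y_0(L)=0$ and $D=2-\theta^2/2$. Thus the map $(r,\theta)\mapsto(y_0(L),D)$ has a nondegenerate zero at the center of $\mathcal B$, where $y_0=(1-|t|)_+$ and $y_1=\ee^{-|t|}$. Its Brouwer degree on $\mathcal B$ is $\pm1$. Now perturb the form by a term which is continuous in $(r,\theta)$ and sufficiently small in norm. Then \eqref{grushin} is still uniquely solvable, its solution changes little, and the map still has a zero in $\mathcal B$. Replacing the Dirac masses by narrow, even, smooth bumps is such a perturbation, because $H^1\subset C^{1/2}$. We fix such bumps, so that from now on $V\in C_0^\infty(I)$ and $V=0$ near $t=1/2$.

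\emph{The waveguide.} For $\al<-1$, $\xi_0$ and $\xi_1$ are multiples of $\cosh p_0u$ and $\sinh p_1u$, where $p_0\tanh p_0=p_1\coth p_1=|\al|$. Moreover $\mu_j=-p_j^2$ for $j=0,1$, and $\mu_2>0$. Put
\[
d=\ka:=\sqrt{\mu_1-\mu_0}\,,\qquad M:=-\int_{-1}^1\xi_0'\,\xi_1\,du\,,\qquad\ga:=\ka V/M\,.
\]
As $\al\to-\infty$, $p_j-|\al|$ is exponentially small. Hence $\ka\to0$, while $|M|$, $\|\xi_0'\|$ and $\|\xi_1'\|$ are asymptotic to $|\al|$. In the rest of the proof constants do not depend on $\al$.

Write $\fa_\eta=\fa_0+\eta\fa'$, so that $\ka^{-2}\fa_\eta=\ka^{-2}\fa_0+(V/M)\fa'$. An integration by parts gives
\[
\fa'[\xi_j,w]=\int_{-1}^1\big(-\xi_j'+(\mu_j-\mu_0)\,u\,\xi_j\big)\,w\,du\,.
\]
Thus $\fa'[\xi_0,\xi_1]=M$, and for $j=0,1$ we have $\fa'[\xi_j,\xi_j]=0$ and $|\fa'[\xi_j,w]|\leqslant C|M|\,\|w\|$. If $w\perp\xi_0,\xi_1$, then $\fa_0[w,w]\geqslant|\mu_0|\|w\|^2\geqslant\al^2\|w\|^2$. Together with the trace inequality
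\[
|\al|\sum_\pm w(\pm1)^2\leqslant\tfrac12\|w'\|^2+C\al^2\|w\|^2\,,
\]
this gives $|\fa'[w,w]|\leqslant C\fa_0[w,w]$.

Decompose $\psi\in X$ as $y_0\xi_0+y_1\xi_1+w$ with $w\perp\xi_0,\xi_1$, and give $X$ the norm
\[
\big(\|y\|_{H^1}^2+\|w\|_\sharp^2\big)^{1/2}\,,\qquad\|w\|_\sharp^2:=\int_\RE\big(\|\partial_tw\|^2+\ka^{-2}\fa_0[w,w]\big)\,dt\,.
\]
Note that $\|w\|_{L^2(\Sigma)}\leqslant\ka|\al|^{-1}\|w\|_\sharp$ and $\|\eta\|_\infty\leqslant C\ka^2/|\al|$. By the estimates above, $q_\ka$ differs from the direct sum of $q^V$ and $\|\cdot\|_\sharp^2$ by a form of norm $O(\ka/|\al|)$, uniformly on $\mathcal B$.

For $\al$ sufficiently negative we therefore find $(r,\theta)\in\mathcal B$ and $\psi\in X$ with $\tau\psi_0=0$ and $q_\ka[\varphi,\psi]=0$ for all even $\varphi\in X$. For odd $\varphi$ this holds by symmetry. So $T_\ka\psi=0$, and $\psi\in\ker A_\ka$ by lemma \ref{l:green}. Moreover $\psi_0$ is uniformly close to $(1-|t|)_+$. It is thus nonzero near $t=1/2$, where $\ga=0$ and $\phi_0=\xi_0$. Hence $PJ_0\neq0$. Finally $\|\ga\|_{L^1}$ and $\|\eta\|_\infty$ tend to zero. The strip is then the image of a straight one under a map whose differential is uniformly close to the identity, so it has no overlaps.
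\end{proof}

\section{Conclusions and remarks}

The finite width detunes a zero energy resonance by $b_1(\de/\ve)^2$, and the graph detects any detuning of order $\ve$. The balance between these two quantities is the origin of the exponent $3/2$. For $a=1$, the only obstruction to norm convergence is an eigenfunction at the threshold which concentrates in the vertex. The doubt raised in \cite{CF} is thus justified for some waveguides, but for a given curve, mode and Robin constant it concerns at most finitely many widths in $(0,d]$.

Lemma \ref{l:res} also covers scalings which are not powers, such as $\de/\ve$ tending to zero arbitrarily slowly, or to a positive limit outside $Z$. The conditions \eqref{glue} are in general dissipative, and \eqref{leak} measures the loss to the lower modes.

Two questions are not settled here. We have not determined which values $\ell>1$ occur, apart from $\ell=\infty$ for the Neumann ground mode and for the straight strip. Also, our estimates are not uniform when $\de/\ve$ approaches a point of $Z$ without being equal to it. Neither question affects corollary \ref{cor}.

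\appendix
\section{Proof of formulas \eqref{beta} and \eqref{b1}}

The terms of order $\eta$ in \eqref{SL} give
\[
(\mathbf h_\al-\mu_n)\chi=(u\xi_n')'+\mu_nu\xi_n=\xi_n'\,.
\]
The parity of $\chi$ is opposite to that of $\xi_n$, and this makes the solution unique. For finite $\al$ the function $\xi_n'^2+\mu_n\xi_n^2$ is constant and equals $(\al^2+\mu_n)\xi_n(1)^2$. Evaluating it at $u=0$ shows that $\al^2+\mu_n\neq0$ unless $\xi_n$ is constant, that is unless $(\al,n)=(0,0)$. The function $\chi$ in \eqref{beta} satisfies the equation and the boundary conditions. The terms of order $\eta^2$ in \eqref{SL}, projected onto $\xi_n$, give
\[
\bt_n=\int_{-1}^1\xi_n\,(u\xi_n'-\chi')\,du\,.
\]
Since $\int u\xi_n\xi_n'\,du=\xi_n(1)^2-\frac12$, this is the second formula in \eqref{beta}. Integrating the constant above one finds $(\al^2+\mu_n+\al)\,\xi_n(1)^2=\mu_n$, which converts \eqref{beta} into the expression in \cite{CF}.

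We now compute the first coefficient of \eqref{b}. In \eqref{ansatz} take $x=-ic$, so that $y^{(0)}=f_r$, and write $\dot y:=y^{(2)}$. Then $S_1c=-2\tau\dot y$ and $\tau'\dot y=i\tau\dot y$. Since $S_0$ is unitary, $\sigma=-1+\ka^2\langle c,S_1c\rangle+O(\ka^4)$. Using $h_nf_r=0$ and $\tau'f_r=0$, we find that the coefficient of $\ka^2$ in $b$ is
\begin{equation}\label{var}
-\frac i2\langle c,S_1c\rangle=\langle c,\tau'\dot y\rangle=-\int_If_r\,h_n\dot y\,dt\,.
\end{equation}
The same computation gives the derivative of $b$ with respect to any other parameter, with $\dot y$ the corresponding derivative of $y$.

Let $\varphi:=f_re_n$ and $w:=\ka^3w^{(1)}+\ka^4w^{(2)}$. By construction
\[
\LL(\varphi+\ka^2\dot ye_n+w)=O(\ka^3)\,.
\]
We multiply by $\varphi$ and integrate over $I\times(-1,1)$. The function $w$ vanishes near $t=\pm L$, and $\LL\varphi=O(\ka)$ by \eqref{Lye}. Hence $\int\varphi\,\LL w=\int w\,\LL\varphi=O(\ka^4)$. Using \eqref{Lye} once more we obtain
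\[
-\ka^2\int_If_r\,h_n\dot y\,dt+O(\ka^3)=\int\varphi\,\LL\varphi
=\int_I\big(\langle\partial_t\varphi,\partial_t\varphi\rangle_\eta+\ka^{-2}\nu_n(\ka\ga)f_r^2\big)\,dt\,.
\]
Differentiating $\langle e_n,e_n\rangle_\eta=1$ gives
\[
2\langle e_n,\partial_\eta e_n\rangle_\eta=\int_{-1}^1u\,g^{-2}e_n^2\,du=\varrho_n\eta+O(\eta^2)\,.
\]
Since $\partial_t\varphi=f_r'e_n+\ka\ga'f_r\partial_\eta e_n$, the last integrand over $I$ equals
\[
f_r'^2+\bt_n\ga^2f_r^2+\ka^2\Big(\tilde\bt_n\ga^4f_r^2+\|\chi\|_{L^2}^2\ga'^2f_r^2+\varrho_n\ga\ga'f_rf_r'\Big)+O(\ka^3)\,.
\]
The sum of the first two terms has integral zero, because $f_r$ is a resonance. So \eqref{var} equals the integral \eqref{b1}.

\end{document}
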